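# Raman scattering of atoms from a quasi-condensate at arbitrary gain and the quantum limit of thermometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown how much information about the temperature $T$ of a quasi-condensate can be carried by Raman-scattered atoms, and how to read it out. The pulse is short and the cloud is undepleted, with classical phase fluctuations. If a fraction $f(z)$ of the atoms is transferred, the quantum Fisher information for $\ln T$ is asymptotically at most $J=\int dz\sqrt{mk_BTf/8\hbar^2}$, for any gain and any state of the Stokes light. Stimulated scattering into one mode attains this value. For uniform $f$ it is reached by a weighted count of atom positions after any fixed expansion time, and a detector without spatial resolution reaches the fraction $\sqrt3/\pi$ of it. For unseeded scattering, the peak of the second order correlation function always lies between 2 and 6, and both bounds are sharp.

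## I. Introduction

In a strongly elongated trap, a cold Bose gas has a smooth density and a phase that wanders along the axis [1]. The temperature of such a quasi-condensate can be inferred from density ripples [2], from the momentum distribution [3], or from single images with a trained neural network [4]. The statistics of the images have also been studied in detail [5,6]. These methods release the whole cloud.

Wasak, Chwedeńczuk, Ziń and Trippenbach proposed to use a small number of Raman-scattered atoms instead [7]. Working to lowest order in the coupling and averaging numerically over the phase, they found that the density and the second order correlation function of these atoms depend on temperature. The dependence was weak, and they concluded that thermometry needs very good spatial resolution and a long expansion. Later work treated atom pairs from colliding [8] and transversely excited [9] quasi-condensates. Superradiant Raman scattering at finite temperature has been simulated for an ideal gas [10]. To our knowledge, the best achievable precision has not been determined.

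The closest result on precision comes from optics. Ng *et al.* bounded the information that a light beam carries about the spectrum of a stationary random phase, and showed that spectral photon counting attains the bound for weak modulation [11]. A recent finite-time analysis of this measurement keeps the linearization in the phase [12]. Neither assumption suits a quasi-condensate, which is inhomogeneous and whose phase may wander by many radians.

Here we find the quantum limit without these assumptions, together with a measurement that attains it. The main tool is an inequality for the fluctuations of a field with a Brownian phase, valid however large the phase becomes. The same argument gives sharp bounds on the bunching of the scattered atoms at any gain.

Section II sets up the model, and Section III reduces it to the zero-temperature problem to all orders in the coupling. Section IV treats the density, the correlations, the quantum limit and the optimal measurement. The proofs are in the Appendices.

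## II. Formulation of the model

A classical pump transfers atoms from the quasi-condensate to a second internal state, and each transfer creates a Stokes photon. Let $\hat b(\mathbf r)$ be the field of the scattered atoms and $\hat a_\mu$ the Stokes modes. During the pulse,

$$
\hat H=\sum_\mu\hbar\omega_\mu\hat a_\mu^\dagger\hat a_\mu+\int d\mathbf r\,\hat b^\dagger h_\perp\hat b+\sum_\mu\int d\mathbf r\left[g_\mu(\mathbf r,t)\,\psi(\mathbf r)\,\hat a_\mu^\dagger\hat b^\dagger(\mathbf r)+\text{H.c.}\right].\tag{1}
$$

The coupling $g_\mu$ is proportional to the pump field times the conjugate Stokes mode function. The operator $h_\perp$ may contain the transverse kinetic energy and any potential independent of the phase of $\psi$.

As in Ref. [7], the parent field $\psi=|\psi(\mathbf r)|e^{i\phi(z)}$ is undepleted and static during the pulse, and temperature enters only through $\phi$. The axial motion of the scattered atoms during the pulse is neglected. Afterwards they fly freely for a time $t_f$.

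The pump illuminates a segment $|z|\le L/2$, on which the linear density $n_1(z)$ of the cloud is continuous and positive. The field $\hat b$ starts in the vacuum. The Stokes field may start in any state that gives a finite mean number of scattered atoms.

## III. Non-perturbative solution for atoms

### A. State of the scattered atoms

Write $\hat b=e^{i\phi(z)}\hat c$. Since $h_\perp$ commutes with $e^{i\phi(z)}$, the phase disappears from Eq. (1) and from the initial state. The Stokes light is therefore independent of $T$. The same step removes the pump phase in the theory of Raman amplification with broad-band lasers [13].

The Heisenberg equations are linear and couple $\hat c$ only to $\hat a_\mu^\dagger$. At the end of the pulse,

$$
\hat b(\mathbf r)=e^{i\phi(z)}\Big[\hat c_0(\mathbf r)+\sum_\mu v_\mu(\mathbf r)\,\hat a_\mu^\dagger\Big],\tag{2}
$$

where $\hat a_\mu$ now denotes the initial operators, $\hat c_0$ annihilates the initial state, and the functions $v_\mu$ solve the problem with $\phi=0$.

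The operator $\hat c_0$ drops out of normally ordered atomic moments, leaving antinormally ordered moments of the initial Stokes field. These are averages over its Husimi distribution, which is non-negative. The state of the atoms is thus a mixture of coherent states,

$$
\hat\rho_T=\int dP(\beta)\ \mathbb E\,|\beta e^{i\phi}\rangle\langle\beta e^{i\phi}|,\qquad \beta(\mathbf r)=\sum_\mu v_\mu(\mathbf r)\,\alpha_\mu^* .\tag{3}
$$

Here $\mathbb E$ averages over $\phi$, and the $\alpha_\mu$ follow the Husimi distribution. The probability measure $P$ does not depend on $T$. For a Stokes vacuum it is a circular Gaussian.

The atoms occupy a single mode $u(\mathbf r)e^{i\phi(z)}$ in two situations.

* **Stimulated scattering.** For a strong coherent seed and a weak pump, with the product of their amplitudes fixed, the spontaneous part of $\beta$ vanishes. The atom number is Poissonian.
* **Single-mode superradiance.** If only one Stokes mode is coupled and it starts in the vacuum, the atom number is thermal at any gain.

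### B. Density matrix after expansion

By Eq. (3), the one-body density matrix $G(\mathbf r,\mathbf r')=\langle\hat b^\dagger(\mathbf r')\hat b(\mathbf r)\rangle$ is

$$
G(\mathbf r,\mathbf r')=G_0(\mathbf r,\mathbf r')\ \mathbb E\,e^{i[\phi(z)-\phi(z')]},\tag{4}
$$

where $G_0$ is its value at $T=0$. Higher correlation functions factorize in the same way.

After the flight, an atom's axial position is $\hat z+\hbar t_f\hat k/m$, and

$$
\hat k+\frac{m\hat z}{\hbar t_f}=U^\dagger\hat k\,U,\qquad U=e^{im\hat z^2/2\hbar t_f}.\tag{5}
$$

Measuring the position at time $t_f$ is therefore equivalent to measuring the wave number of the field $U\beta e^{i\phi}$. From now on we absorb $U$ into $\beta$ and label a detected position $z$ by $k=mz/\hbar t_f$. The far field corresponds to $U=1$.

## IV. Analytical results

### A. Quasi-condensate

The energy of the phase is $(\hbar^2/2m)\int n_1(\partial_z\phi)^2dz$. With classical statistics, $\phi$ has a uniformly random global value and independent Gaussian increments of variance $D(z)\,dz$, where

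$$
D(z)=\frac{1}{\lambda^2n_1(z)},\qquad \lambda=\frac{\hbar}{\sqrt{mk_BT}}.\tag{6}
$$

The average in Eq. (4) is then $\exp(-\tfrac12|\int_{z'}^zD|)$. Appendix A relates this process to the mode expansion used in Ref. [7].

Let $n_s(z)$ be the mean linear density of scattered atoms at the end of the pulse. We define

$$
M=\int n_s\,dz,\qquad \Phi=\int D\,dz,\qquad f=\frac{n_s}{n_1}.\tag{7}
$$

These are the mean number of scattered atoms, the variance of the phase across the segment, and the transferred fraction. The product $Dn_s=f/\lambda^2$ does not depend on the density of the cloud.

For a fixed $\beta$, put $\chi=\beta e^{i\phi}$ and $G=\mathbb E|\chi\rangle\langle\chi|$. Appendix A proves that every bounded Hermitian one-body operator $w$ satisfies

$$
\operatorname{Var}_\phi\langle\chi|w|\chi\rangle\le2\operatorname{Tr}\big[(wG)^2\big].\tag{8}
$$

Thus the first order correlation function controls the shot-to-shot fluctuations, for any $\Phi$ and any density profile.

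### B. Density of scattered atoms as a function of $T$

Consider first a single normalized mode, $\beta=\sqrt M\,u$. We call $u$ *smooth* if it vanishes at the ends of the segment and $\partial_zu$ is square integrable. Let $n(k)$ be the detected density integrated over the transverse plane, normalized as $\int n\,dk/2\pi=M$. For smooth $u$, Appendix D gives

$$
\lim_{|k|\to\infty}k^2n(k)=A\equiv\frac{mk_BT}{\hbar^2}\int f\,dz.\tag{9}
$$

These are the Lorentzian wings familiar from the parent cloud [3]. Their coefficient is linear in $T$ and independent of $t_f$.

The perturbative halo of Ref. [7] is an incoherent sum of such modes, each displaced by the recoil of one photon of wave number $k_s$. For isotropic emission the axial recoil is uniform on $[-k_s,k_s]$. Measuring $k$ from the centre of the halo, we get

$$
n_{\rm halo}(k)=\frac1{2k_s}\int_{-k_s}^{k_s}n(k+p)\,dp\simeq\frac{A}{k^2-k_s^2}.\tag{10}
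$$

The last form holds when $|k|-k_s$ lies in the wings of $n$. A finite expansion time weakens the temperature dependence of the peak [7], but it leaves this coefficient unchanged.

### C. Correlation functions as a function of $T$

Let the Stokes field start in the vacuum. Let $\hat d=\int q^*\hat b\,d\mathbf r$ be any detected amplitude with nonzero mean intensity, such as the field at one point after the flight. Define $g^{(n)}=\langle\hat d^{\dagger n}\hat d^n\rangle/\langle\hat d^\dagger\hat d\rangle^n$, with the phase average included in each bracket.

At every gain, temperature and expansion time,

$$
n!\le g^{(n)}\le n!\,(2n-1)!!\,,\qquad\text{so that}\qquad 2\le g^{(2)}\le6 .\tag{11}
$$

Appendix B proves this and shows that no constant can be improved within the model (1). By the Cauchy–Schwarz inequality, $g^{(2)}\le6$ also holds between two different points.

The lower bound on $g^{(2)}$ was derived perturbatively in Ref. [7], where the peak was seen to rise with $T$. Equation (11) shows that it can at most triple. Excess bunching of phase-diffusing light behind Lorentzian filters is known in optics [14,15]. Here the filter and the profile are arbitrary.

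### D. Quantum limit of thermometry

Let $\mathcal F$ be the quantum Fisher information of $\hat\rho_T$ with respect to $\ln T$. For any measurement on the scattered atoms, a locally unbiased estimate from $\nu$ shots obeys $\delta T/T\ge(\nu\mathcal F)^{-1/2}$ [16].

Divide the segment into $p$ intervals in any way, and let $M_i$ and $\Phi_i$ be the integrals (7) over interval $i$. Appendix C proves that, for any gain and any Stokes state,

$$
\mathcal F\le\sum_{i=1}^p\left(1+\sqrt{M_i\Phi_i/8}\right).\tag{12}
$$

In particular, $\mathcal F\le1+\sqrt{M\Phi/8}$.

Now let $M\to\infty$, keeping $D(z)$, $t_f$ and the continuous shape $n_s/M$ fixed. All asymptotic statements below refer to this limit. It is compatible with $f\ll1$, since the state depends on the cloud only through $\beta$ and $D$. Taking this limit in Eq. (12) and then refining the partition gives

$$
\mathcal F\le J\,[1+o(1)],\qquad J=\int dz\,\sqrt{\frac{mk_BT\,f(z)}{8\hbar^2}} .\tag{13}
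$$

For constant $f$, $J$ is what the stationary bound of Ref. [11] gives when a Brownian spectrum is formally inserted.

Our main result is that this limit is exact. If the atoms occupy a fixed smooth mode, then for every profile and every $\Phi>0$,

$$
\boxed{\ \lim_{M\to\infty}\frac{\mathcal F}{J}=\begin{cases}1&\text{for a fixed or Poissonian atom number,}\\ \sqrt\pi/2&\text{for a thermal atom number.}\end{cases}}\tag{14}
$$

Stimulated scattering is therefore asymptotically optimal among all processes (1) with the same $f(z)$. A non-classical seed cannot improve on it. The best relative error scales as $M^{-1/4}$.

### E. A measurement that reaches the limit

Consider a smooth mode with a fixed or Poissonian atom number, and measure $k$ from the recoil wave number. From the detected positions, form the sum

$$
X=\sum_{\text{atoms}}W(k_i/\kappa).\tag{15}
$$

The weight $W\ge0$ is even, and both $W(x)$ and $W(x)/x^2$ have bounded variation. For $\kappa\propto\sqrt M$, Appendix D gives

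$$
\begin{aligned}
\langle X\rangle,\ \ T\partial_T\langle X\rangle&=\frac{AI_1}{\kappa}+O(\ln M),\\
\operatorname{Var}X&\le\frac{AI_2}{\kappa}+\frac{2BI_3}{\kappa^3}+O(M^{1/4}).
\end{aligned}\tag{16}
$$

Here $B=\lambda^{-4}\int f^2dz$, and $I_1,I_2,I_3$ are the integrals of $W/x^2$, $W^2/x^2$ and $W^2/x^4$ with measure $dx/2\pi$. The two terms in the variance are the counting noise and the phase noise.

The temperature is estimated as $\hbar^2\kappa X/(mk_BI_1\int f\,dz)$. By Eq. (16), the bias is negligible compared with the statistical error.

The inverse squared relative error is $\mathcal I=(T\partial_T\langle X\rangle)^2/\operatorname{Var}X$, and $\mathcal I\le\mathcal F$ [16]. Choosing $\kappa^2=2BI_3/AI_2$ gives

$$
\mathcal I\ge\frac{I_1^2}{\sqrt{I_2I_3}}\,\eta\,J\,[1-o(1)],\qquad
\eta=\frac{(\int f\,dz)^{3/2}}{(\int f^2dz)^{1/2}\int\!\sqrt f\,dz}.\tag{17}
$$

The profile factor $\eta$ tends to 1 for a flat-top $f$, and equals $\pi/2\sqrt3\approx0.91$ for $f\propto\cos^2(\pi z/L)$. A rough prior value of $T$ is enough to set $\kappa$. An error by a factor of two lowers the bound (17) by 6%.

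Two weights are of particular interest.

* **Optimal weight.** For $W=x^2/(1+x^2)$ we have $I_1=1/2$ and $I_2=I_3=1/4$, so the prefactor in Eq. (17) is 1. For uniform $f$, this measurement attains the quantum limit with $\kappa=\sqrt{2f}/\lambda$.
* **No spatial resolution.** Let $W=1$ for $|x|>1$ and $W=0$ otherwise, so that $X$ is just the number of atoms beyond $|z|=\hbar\kappa t_f/m$. Then $I_1=I_2=1/\pi$ and $I_3=1/3\pi$, and the prefactor is $\sqrt3/\pi\approx0.55$.

For non-uniform $f$, a fixed change of the axial coordinate before the flight brings $\eta$ arbitrarily close to 1. Appendix D shows this and completes the proof of Eq. (14).

The approach to the limit can be followed explicitly for a long uniform segment observed in the far field. As $L\to\infty$ at any fixed density, a Lorentzian weight gives

$$
\liminf\frac{\mathcal I}{J}\ge\frac{(1+\epsilon^2)\sqrt{1-\epsilon^2}}{(1+\epsilon)^2},\qquad\epsilon=\left(1+\frac{8n_s}{D}\right)^{-1/2},\tag{18}
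$$

while $\mathcal F\le J+1$ by Eq. (12). The right-hand side is 0.59, 0.81 and 0.95 for 1, 10 and 200 scattered atoms per coherence length $1/D$.

As an illustration, we substitute the helium parameters of Ref. [7] into the leading-order formulas. Take $L\simeq1$ mm, $T=200$ nK and $f=0.01$, which means about $10^3$ scattered atoms and $n_s/D\approx200$ at the centre. Then $\lambda=0.78\,\mu$m and $J\approx45$, so the single-shot limit is $\delta T/T\approx15\%$.

The detector without resolution has $\kappa\approx0.1\,\mu\text{m}^{-1}$, counts about 50 atoms and gives $\delta T/T\approx20\%$. With the same threshold measured from the edge of a spontaneous halo, Eq. (10) leaves only about two atoms.

The counted atoms must have left the shadow of the cloud. At this $M$, that requires $t_f\gg mL/2\hbar\kappa\approx0.3$ s, or a focusing pulse [17] that cancels $U$. The required time decreases as $M^{-1/2}$, which is why any fixed $t_f$ suffices asymptotically.

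## V. Conclusions

For a short pulse, the phase of a quasi-condensate is copied onto the scattered atoms to all orders in the Raman coupling. The information they carry about $T$ is bounded by Eq. (12) and grows at most as the square root of the transferred fraction. Stimulated scattering attains the asymptotic bound with the exact constant. More than half of it is available to a detector that only counts the atoms in the wings, so fine spatial resolution is not necessary.

These results hold within the model of Section II with classical phase statistics. Applying them requires $1/\kappa$ to exceed the healing length, the radius of the cloud and the distance travelled during the pulse, and requires the modes near $\kappa$ to be highly occupied. The bound concerns measurements on the scattered atoms alone. It also holds for the multimode spontaneous halo, but we do not claim that it is attained there.

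## Appendix A: Fluctuations of a field with Brownian phase

We first relate Eq. (6) to the Jacobi series of Refs. [1,7]. For a Thomas–Fermi cloud, $n_1\propto(1-x^2)^2$ with $x=z/z_{\rm tf}$, and

$$
\int_{-1}^1(1-x^2)^2\,\partial_xP_j^{(1,1)}\,\partial_xP_l^{(1,1)}\,dx=\frac{8j(j+1)(j+3)}{(j+2)(2j+3)}\,\delta_{jl}.
$$

The series therefore diagonalizes the phase energy, which in the notation of Ref. [7] becomes $\sum_j\epsilon_j\alpha_j^2$. Equation (6) corresponds to equipartition, $\langle\alpha_j^2\rangle=k_BT/2\epsilon_j$. The classical limit of the variance quoted in Ref. [7] is twice this. With that normalization, $T$ should be replaced by $2T$ in $\lambda$.

To prove Eq. (8), set $\phi(-L/2)=0$, since the global phase cancels. Let $\chi_s$ be the expectation of $\chi$ conditioned on the phase at all $z\le s$. It equals $\beta e^{i\phi(z)}$ for $z\le s$, and $\beta e^{i\phi(s)}\exp(-\frac12\int_s^zD)$ for $z>s$. Itô's formula [18] gives

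$$
d\chi_s=ie^{i\phi(s)}\,\gamma_s\,d\phi(s),\qquad \gamma_s(\mathbf r)=\Theta(z-s)\,\beta(\mathbf r)\,e^{-\frac12\int_s^zD},\tag{A1}
$$

where $\Theta$ is the step function. The vector $\gamma_s$ is deterministic, and so is the initial value $\bar\chi=\mathbb E\chi$. By the Itô isometry,

$$
G=|\bar\chi\rangle\langle\bar\chi|+\Sigma,\qquad\Sigma=\int D(s)\,|\gamma_s\rangle\langle\gamma_s|\,ds .
$$

A second use of Itô's formula gives

$$
d\langle\chi_s|w|\chi_s\rangle=2\operatorname{Re}\big[ie^{i\phi(s)}\langle\chi_s|w|\gamma_s\rangle\big]d\phi+D\langle\gamma_s|w|\gamma_s\rangle\,ds .
$$

The last term is deterministic and does not contribute to the variance. Hence

$$
\begin{aligned}
\operatorname{Var}_\phi\langle\chi|w|\chi\rangle&\le4\int ds\,D(s)\,\mathbb E\,|\langle\chi_s|w|\gamma_s\rangle|^2\\
&=4\int ds\,D(s)\Big[|\langle\bar\chi|w|\gamma_s\rangle|^2+\int_{s'<s}ds'\,D(s')\,|\langle\gamma_{s'}|w|\gamma_s\rangle|^2\Big]\\
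&=4\langle\bar\chi|w\Sigma w|\bar\chi\rangle+2\operatorname{Tr}[(w\Sigma)^2]\\
&=2\operatorname{Tr}[(wG)^2]-2\langle\bar\chi|w|\bar\chi\rangle^2 .
\end{aligned}
$$

This implies Eq. (8).

## Appendix B: Bounds on bunching

By Eq. (3), $\langle\hat d^{\dagger n}\hat d^n\rangle=\int dP\,\mathbb E|F|^{2n}$, with $F=\langle q|\chi\rangle$.

*Lower bound.* For fixed $\phi$, $F$ is a circular Gaussian variable of some variance $V_\phi$, so its $2n$-th absolute moment is $n!\,V_\phi^n$. Jensen's inequality for the average over $\phi$ gives $g^{(n)}\ge n!$, with equality at $T=0$.

*Upper bound.* Fix $\beta$ and put $F_s=\langle q|\chi_s\rangle$ and $Y_s=\mathbb E|F_s|^2$. By Eq. (A1), $F_s$ is a martingale in the complex plane with the deterministic quadratic variation $dY_s=D|\langle q|\gamma_s\rangle|^2ds$.

The second derivative of $|F|^{2n}$ along any unit direction is at most $2n(2n-1)|F|^{2n-2}$. Itô's formula then gives

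$$
d\,\mathbb E|F_s|^{2n}\le n(2n-1)\,\mathbb E|F_s|^{2n-2}\,dY_s .
$$

Initially $|F_s|^{2n}=Y_s^n$. Induction on $n$ yields $\mathbb E|F|^{2n}\le(2n-1)!!\,Y^n$, where $Y=\mathbb E|F|^2$.

Now $Y$ is a non-negative quadratic form in the circular Gaussian field $\beta$. It is therefore a sum of independent exponential variables, and Minkowski's inequality gives $\int Y^ndP\le n!\,(\int Y\,dP)^n$. This proves Eq. (11).

*Sharpness.* Take one Stokes mode, $h_\perp=0$, a symmetric cloud and a pump envelope that is odd in $z$. Detect in the far field at the recoil wave-vector. Then $F=\alpha^*\int Q(z)e^{i\phi}dz$ up to a constant, where $\alpha$ is circular Gaussian and $Q\ne0$ is real with $\int Q\,dz=0$.

Since $|e^{i\phi}-1-i\phi|\le\phi^2/2$, the integral divided by $\sqrt T$ converges in all moments, as $T\to0$, to $i$ times a nonzero real Gaussian variable. This variable contributes $(2n-1)!!$ to $g^{(n)}$, and $\alpha$ contributes $n!$.

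## Appendix C: Upper bound on the Fisher information

We use extended convexity [11,19]. It states that for $\hat\rho_\theta=\int p_\theta(\zeta)\hat\sigma_\theta(\zeta)\,d\zeta$, the quantum Fisher information of $\hat\rho_\theta$ is at most the classical Fisher information of $p_\theta$ plus the mean quantum Fisher information of $\hat\sigma_\theta(\zeta)$. The first step below adapts the optimization in Ref. [11] to an inhomogeneous field.

Let $\theta=T/T_0$, and evaluate $D$ at the true temperature $T_0$. Let $\mathcal H$ be the space of real functions on the segment with $e(-L/2)=0$ and squared norm $\int(\partial_ze)^2dz/D$. Choose an orthonormal basis $e_j$ that diagonalizes the form $\int n_se^2dz$. Its eigenvalues $s_1\ge s_2\ge\dots\ge0$ have a sum of at most $M\Phi$.

For any numbers $c_j$, the phase can be written, up to its global value, as

$$
\phi=\sum_j\theta^{c_j}\zeta_j\,e_j ,
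$$

where the $\zeta_j$ are independent centred Gaussian variables of variance $\theta^{1-2c_j}$. At $\theta=1$, their classical Fisher information is $\sum_j(1-2c_j)^2/2$.

At fixed $\beta$ and $\zeta$, a change of $\theta$ acts on the coherent state with the generator $\int\xi\,\hat b^\dagger\hat b\,d\mathbf r$, where $\xi=\sum_jc_j\zeta_je_j$. The quantum Fisher information is four times the variance of the generator, namely $4\int|\beta|^2\xi^2d\mathbf r$. Its mean is $4\sum_jc_j^2s_j$. For a fixed number of atoms in one mode the variance is no larger, so the bound covers that case too.

Take $c_j=1/(2+4s_j)$ for $j\le j_0$ and $c_j=1/2$ otherwise. Letting $j_0\to\infty$ gives

$$
\mathcal F\le\sum_jh(s_j),\qquad h(s)=\frac s{1+2s}.\tag{C1}
$$

The function $h$ is increasing, concave and smaller than $1/2$.

To estimate the sum, use the coordinate $\tau=\int^zD\,dz$. The squared norm becomes $\int(\partial_\tau e)^2d\tau$, and interval $i$ has length $\Phi_i$. On each interval, require $e$ to have zero mean in $\tau$ and equal values at the two ends. These are $2p$ linear constraints. By the min–max principle they shift the eigenvalue index by at most $2p$, so they lower the sum (C1) by at most $p$.

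The constrained space lies in the orthogonal sum of the spaces of periodic zero-mean functions on the intervals. Passing to this larger space can only raise the eigenvalues. On interval $i$, an orthonormal basis is

$$
\frac{\sqrt{2\Phi_i}}{2\pi j}\cos\frac{2\pi j\tau}{\Phi_i},\qquad\frac{\sqrt{2\Phi_i}}{2\pi j}\sin\frac{2\pi j\tau}{\Phi_i},\qquad j\ge1 .
$$

For each $j$, the two diagonal elements of the form have the mean $M_i\Phi_i/4\pi^2j^2$, whatever the shape of $n_s$. By concavity, the sum of $h$ over the eigenvalues is at most its sum over the diagonal elements. Using concavity again within each pair, interval $i$ contributes at most

$$
2\sum_{j\ge1}h\!\left(\frac{M_i\Phi_i}{4\pi^2j^2}\right)\le\int_0^\infty\frac{2\,dj}{2+4\pi^2j^2/M_i\Phi_i}=\sqrt{\frac{M_i\Phi_i}8}.
$$

This proves Eq. (12).

## Appendix D: Statistics of the atom count

*Density.* Regard $\beta(z)$ as a vector of transverse amplitudes with norm $\|\beta(z)\|$, and let $\operatorname{tr}$ be the transverse trace. Put $\Delta=\frac12|\int_{z'}^zD|$ and $\sigma=\operatorname{sgn}(z-z')$. Then $G(z,z')=\beta(z)\beta^\dagger(z')e^{-\Delta}$, and the kernel of $\hat kG\hat k$ is

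$$
\begin{aligned}
\partial_z\partial_{z'}G&=D\beta\beta^\dagger\,\delta(z-z')+R(z,z'),\\
R&=\big[\partial\beta-\tfrac\sigma2D\beta\big](z)\ \big[\partial\beta+\tfrac\sigma2D\beta\big]^\dagger(z')\ e^{-\Delta}.
\end{aligned}\tag{D1}
$$

Define $r=\|\partial_z\beta\|+D\|\beta\|/2$ and $C=\int r^2dz$. For a smooth mode and any $t_f>0$, $C$ is finite and proportional to $M$. The transverse trace norm of $R$ is at most $r(z)r(z')$. That of $T\partial_TR$ is at most $3r(z)r(z')$, because $D\propto T$ and $\Delta e^{-\Delta}\le1$.

The Fourier transform of Eq. (D1) is

$$
k^2n(k)=A+\iint e^{-ik(z-z')}\operatorname{tr}R\,dz\,dz'.
$$

The Riemann–Lebesgue lemma gives Eq. (9).

*Mean.* Write $w(k)=W(k/\kappa)=k^2K(k)$, and let $\tilde K(z)=\int K(k)e^{ikz}dk/2\pi$. Using $r(z)r(z')\le[r(z)^2+r(z')^2]/2$, we obtain

$$
\Big|\operatorname{Tr}(wG)-\frac{AI_1}\kappa\Big|\le C\int_{-L}^L|\tilde K(z)|\,dz .\tag{D2}
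$$

The function $W/x^2$ is integrable and of bounded variation, so $|\tilde K(z)|\le\text{const}/[\kappa(1+\kappa|z|)]$. The right-hand side of Eq. (D2) is therefore $O(C\kappa^{-2}\ln\kappa L)=O(\ln M)$.

The same estimate holds for $T\partial_T\operatorname{Tr}(wG)$, with $3C$ in place of $C$. Applied to $W^2$, it gives $\operatorname{Tr}(w^2G)=AI_2/\kappa+O(\ln M)$.

*Variance.* At fixed $\phi$, the mean of $X$ is $\langle\chi|w|\chi\rangle$. Its variance is $\langle\chi|w^2|\chi\rangle$ for a Poissonian atom number, and no larger for a fixed one. Equation (8) then gives

$$
\operatorname{Var}X\le\operatorname{Tr}(w^2G)+2\operatorname{Tr}[(wG)^2].\tag{D3}
$$

The last trace is the squared Hilbert–Schmidt norm of $K^{1/2}\hat kG\hat kK^{1/2}$. The $\delta$ term in Eq. (D1) has a squared norm of at most

$$
\iint\tilde K(z-z')^2\,\frac{f(z)f(z')}{\lambda^4}\,dz\,dz'\le B\int\tilde K^2dz=\frac{BI_3}{\kappa^3}.
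$$

The $R$ term has a norm of at most $C\sup K=O(1)$. Since $B/\kappa^3\propto\sqrt M$, the triangle inequality completes Eq. (16).

*Arbitrary profile.* Let $y(z)$ be a smooth function with $y'>0$. The map $\chi\mapsto\chi/\sqrt{y'}$ to the coordinate $y$ is a one-body unitary, so it leaves $\mathcal F$ unchanged. It preserves smoothness and replaces $D$ by $D/y'$. The constants in Eq. (16) become

$$
A_y=\frac1{\lambda^2}\int\frac f{y'}\,dz,\qquad B_y=\frac1{\lambda^4}\int\frac{f^2}{y'^3}\,dz ,
$$

and the optimal weight gives $\mathcal F\ge A_y^{3/2}(8B_y)^{-1/2}[1-o(1)]$.

Choose $y'$ between $\sqrt{f/f_{\max}}+\delta$ and $\sqrt{f/f_{\max}}+2\delta$. This choice is independent of $T$ and $M$. By dominated convergence, $A_y^{3/2}(8B_y)^{-1/2}/J\to1$ as $\delta\to0$. Together with Eq. (13), this proves the first line of Eq. (14).

For a thermal atom number $N$, the state is block diagonal in $N$ with weights independent of $T$. Hence $\mathcal F$ is the average of the fixed-$N$ values. These are asymptotic to $J\sqrt{N/M}$ and bounded by $1+\sqrt{N\Phi/8}$. Since $\langle\sqrt{N/M}\rangle\to\sqrt\pi/2$, the second line of Eq. (14) follows.

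*Long uniform segment.* For constant $\beta$ and $D$, $G$ is the restriction to the segment of a convolution with symbol $S(k)=Dn_s/(k^2+D^2/4)$. Choose

$$
w=\frac{T\partial_TS}{S+2S^2}=\frac{k^2-D^2/4}{k^2+\kappa^2},\qquad\kappa^2=\frac{D^2}4+2Dn_s ,
$$

with the weight fixed at the true temperature. Equation (D3) applies to this bounded weight as well.

All kernels decay exponentially, so each trace equals $L$ times the integral of the product of symbols, up to a bounded edge term. Both $T\partial_T\langle X\rangle/L$ and the bound on $\operatorname{Var}X/L$ therefore tend to

$$
\int\frac{dk}{2\pi}\,w\,T\partial_TS=\frac{Dn_s\,(\kappa^2+D^2/4)}{2\kappa\,(\kappa+D/2)^2}.
$$

Here we used $\int S\,dk/[2\pi(k^2+\kappa^2)]=n_s/[\kappa(\kappa+D/2)]$. Dividing by $J/L=\sqrt{Dn_s/8}$ and setting $\epsilon=D/2\kappa$ gives Eq. (18).
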